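\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof of the stability of the centers of symplectic group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of the group ring $\Z[Sp_n(q)]$ is filtered by the reflection length of $GL_{2n}(q)$. \"Ozden proved that the structure constants of the associated graded algebra do not depend on $n$. We give a short and self-contained proof, valid for every prime power $q$. Each of these constants counts length-additive factorizations of one element, and all such factorizations of an element of $Sp_m(q)$ already take place in $Sp_m(q)$. No canonical forms or centralizers are needed. Separately, we obtain the growth of centralizers along $Sp_m(q)\subset Sp_n(q)$, the technical core of the original proof, from a single orbit count.
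\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a chain $G_1\subset G_2\subset\cdots$ of finite groups with union $G$, and write $\mc{H}_n$ for the center of $\Z[G_n]$. For a conjugacy class $\lambda$ of $G$, put $\lambda(n)=\lambda\cap G_n$ and let $K_\lambda(n)$ be the sum of the elements of $\lambda(n)$. In the terminology of \cite{Oz}, the chain is \textbf{saturated} if, for all $m\le n$, elements of $G_m$ that are conjugate in $G_n$ are conjugate in $G_m$. In that case each non-empty $\lambda(n)$ is one conjugacy class of $G_n$, so the non-zero $K_\lambda(n)$ form a basis of $\mc{H}_n$. The equation
\begin{equation}\label{eq:structure}
K_\lambda(n)\,K_\mu(n)=\sum_{\eta:\ \eta(n)\neq\emptyset}c_{\lambda,\mu}^{\eta}(n)\,K_\eta(n)
\end{equation}
then defines the \textit{structure constants} $c_{\lambda,\mu}^{\eta}(n)$. A sub-additive class function $\|\cdot\|$ from $G$ to the non-negative integers filters $\mc{H}_n$, and the associated graded algebra retains the terms of \eqref{eq:structure} with $\|\eta\|=\|\lambda\|+\|\mu\|$. The chain has the \textit{stability property} if the coefficients of these terms do not depend on $n$.

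This property was discovered for the symmetric groups by Farahat and Higman \cite{FH}. Wang \cite{W04} extended it to wreath products, and Wan and Wang \cite{WW} proved it for $GL_n(q)$ filtered by reflection length. \"Ozden \cite{Oz} then treated the symplectic groups over fields of odd order. Later, Kannan and Ryba \cite{KR} showed that all the structure constants of the finite classical groups are polynomials in $q^n$ and bounded their degrees, which gives a second proof of \"Ozden's theorem. Wan and Zhou \cite{WZ} have since deduced stability for the general affine groups from the case of $GL_n(q)$.

The purpose of this paper is to give a direct proof in the symplectic case. As in \cite{Oz}, the group $Sp_n(q)$ consists of $2n\times 2n$ matrices, and $Sp_\infty(q)$ is the union of these groups. For a conjugacy class $\lambda$ of $Sp_\infty(q)$, the number $\|\lambda\|$ is the reflection length of any $U\in\lambda$ in the ambient general linear group, that is, the rank of $U-1$. For odd $q$ the classes are labelled in \cite{Oz} by modified symplectic types, and $\|\lambda\|$ is the weight of the label (Remark \ref{rem:labels}).

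\begin{Theorem*}[Stability property, Theorem \ref{thm:stability}]
Let $q$ be a prime power, and let $\lambda,\mu,\eta$ be conjugacy classes of $Sp_\infty(q)$ with $\|\eta\|=\|\lambda\|+\|\mu\|$. Then $c_{\lambda,\mu}^{\eta}(n)$ is the same non-negative integer for all $n$ with $\eta(n)\neq\emptyset$.
\end{Theorem*}

The proof in \cite{Oz} follows the plan of \cite{WW}. It divides the pairs $(U_1,U_2)\in\lambda\times\mu$ with $U_1U_2\in\eta$ into orbits under simultaneous conjugation, and writes the contribution of each orbit as a ratio of orders of centralizers. It then determines how these centralizers grow with $n$, by a long matrix computation with canonical forms of unipotent elements. The proof in \cite{KR}, which yields more, constructs an algebra of ``bounding pairs'' and uses Wall's formulas for the orders of centralizers.

We instead fix the product $U=U_1U_2$, say in $Sp_m(q)$, and look at its factorizations. When the ranks add, the images of $U_1-1$ and $U_2-1$ lie in the image of $U-1$. For isometries this forces $U_1,U_2\in Sp_m(q)$. Hence the very set counted by $c_{\lambda,\mu}^{\eta}(n)$ is independent of $n$. The only other thing to check is that the chain is saturated, so that \eqref{eq:structure} makes sense. This follows in a few lines from Witt's extension theorem, whose proof we include.

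The growth of centralizers is thus not needed for stability. It is the second main result of \cite{Oz}, however, and the same lemmas give it quickly for an arbitrary set of elements.

\begin{Theorem*}[Growth of centralizers, Theorem \ref{thm:growth}]
Let $X\subseteq Sp_m(q)$, and let $F\subseteq\F_q^{2m}$ be the space of vectors fixed by every element of $X$. Write $d=\dim(F\cap F^\perp)$ and $\dim F=d+2r$. Then for all $l\geq0$,
\[
\big[C_{Sp_{m+l}(q)}(X):C_{Sp_m(q)}(X)\big]=q^{2ld}\,\frac{|Sp_{r+l}(q)|}{|Sp_r(q)|}.
\]
\end{Theorem*}

The ingredients of our argument are known. The facts about the image of $U-1$ are classical and underlie Wall's study of direct factorizations of isometries \cite{Wa59}; see \cite{MP} for a recent account for orthogonal groups and \cite{HLR} for general linear groups. Saturation can be read off from Wall's classification of conjugacy classes \cite{Wa63}. Our proof of it is a variant of his observation that an isometry is determined by data on the image of $U-1$, and Witt's theorem is also among the tools of \cite{KR}. The closest earlier result is the normal form theorem of Wan and Wang \cite[Proposition 3.3]{WW}. Its proof contains our Proposition \ref{prop:factors} in substance, and \"Ozden isolates that step as a lemma. In both papers it serves to move a representative of each orbit into a fixed finite group, before the centralizers are compared. What we add is the observation that, applied to all factorizations of one element, it already proves the theorem. We use no lemma of \cite{Oz}, \cite{WW} or \cite{KR}.

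\section{Notations and preliminaries}

This section records two elementary facts that do not involve a symplectic form. The first expresses a structure constant as a number of factorizations, and the second describes the factorizations in which ranks add.

\subsection{Centers of group rings of a saturated family}

\begin{Lemma}\label{lem:count}
Let $(G_n)$ be a saturated chain, let $\lambda,\mu,\eta$ be conjugacy classes of its union, and let $z\in\eta(n)$. Then
\[
c_{\lambda,\mu}^{\eta}(n)=\big|\{(x,y)\in\lambda(n)\times\mu(n):\ xy=z\}\big|.
\]
\end{Lemma}

\begin{proof}
Compare the coefficients of $z$ on the two sides of \eqref{eq:structure}.
\end{proof}

\subsection{Residual spaces and reflection length}

Let $V$ be a finite dimensional vector space over $\F_q$. The \textbf{residual space} and the \textbf{fixed space} of $U\in GL(V)$ are
\[
R^U=(U-1)V,\qquad V^U=\ker(U-1).
\]
We put $rl(U)=\dim R^U$ and call it the \textbf{reflection length} of $U$. The name is justified by the fact that $\dim R^U$ is the least number of factors needed to write $U$ as a product of elements of $GL(V)$ whose fixed spaces are hyperplanes \cite[\S2]{HLR}; the proofs below use only the definition. Since $R^{TUT^{-1}}=TR^U$, the function $rl$ is constant on conjugacy classes.

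\begin{Lemma}\label{lem:additive}
For $U_1,U_2\in GL(V)$ we have $rl(U_1U_2)\le rl(U_1)+rl(U_2)$. If equality holds, then $R^{U_1U_2}=R^{U_1}+R^{U_2}$.
\end{Lemma}

\begin{proof}
The identity $U_1U_2-1=(U_1-1)U_2+(U_2-1)$ gives $R^{U_1U_2}\subseteq R^{U_1}+R^{U_2}$. The space on the right has dimension at most $rl(U_1)+rl(U_2)$, and both claims follow.
\end{proof}

\section{The case of symplectic groups}

We first show that the residual space detects membership in $Sp_m(q)$. We then check that the symplectic groups form a saturated chain, and prove the stability theorem. Throughout, $q$ is an arbitrary prime power.

\subsection{Review of symplectic groups}

Let $V_n$ be the $\F_q$-vector space with basis $e_1,f_1,\dots,e_n,f_n$. Give it the non-degenerate alternating form $Q$ for which $Q(e_i,f_i)=1$ and the planes $\langle e_i,f_i\rangle$ are mutually orthogonal. Its isometry group is $Sp_n(q)$, and $Sp_0(q)$ is trivial.

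For $m\le n$, let $V_{m,n}$ be the orthogonal complement of $V_m$ in $V_n$. We embed $Sp_m(q)$ in $Sp_n(q)$ by letting it act trivially on $V_{m,n}$. An isometry that fixes $V_{m,n}$ pointwise preserves $V_m=V_{m,n}^\perp$, so $Sp_m(q)$ is exactly the pointwise stabilizer of $V_{m,n}$. The embedding does not change $R^U$. Hence $rl$ is a class function on $Sp_\infty(q)$, and we write $\|\lambda\|$ for its value on the class $\lambda$.

\begin{Lemma}\label{lem:perp}
Let $U\in Sp_n(q)$ and $m\le n$.
\begin{enumerate}
\item $V_n^U=(R^U)^\perp$.
\item $U\in Sp_m(q)$ if and only if $R^U\subseteq V_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $v,w\in V_n$ we have $Q(Uv-v,w)=Q(v,U^{-1}w-w)$. So $w$ is orthogonal to $R^U$ exactly when $U^{-1}w=w$, which is (1). By (1), $U$ fixes $V_{m,n}=V_m^\perp$ pointwise exactly when $V_m^\perp\subseteq(R^U)^\perp$, that is, when $R^U\subseteq V_m$.
\end{proof}

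The next lemma is Witt's extension theorem for alternating forms. We recall a proof for completeness.

\begin{Lemma}[Witt]\label{lem:witt}
Let $W$ be a subspace of a finite dimensional non-degenerate symplectic space $(V,Q)$. Every injective linear map $\phi:W\to V$ that preserves $Q$ extends to an isometry of $V$.
\end{Lemma}

\begin{proof}
Suppose that $W\ne V$, and put $W'=\phi(W)$. By induction on the codimension of $W$, it suffices to find $v\notin W$ and $v'\notin W'$ with
\begin{equation}\label{eq:witt}
Q(\phi w,v')=Q(w,v)\qquad\text{for all }w\in W.
\end{equation}
Indeed, as $Q$ is alternating, $v\mapsto v'$ then extends $\phi$ to an injective map on $W\oplus\langle v\rangle$ that preserves $Q$.

Assume first that $W^\perp\not\subseteq W$. The spaces $W^\perp$ and $W'^\perp$ have equal dimensions, and so do $W\cap W^\perp$ and its image $W'\cap W'^\perp$ under $\phi$. Hence $W'^\perp\not\subseteq W'$, and we may take any $v\in W^\perp\setminus W$ and $v'\in W'^\perp\setminus W'$.

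Assume now that $W^\perp\subseteq W$, and take any $v\notin W$. Since $Q$ is non-degenerate, \eqref{eq:witt} has a solution $v'$. If $v'=\phi(u)$ with $u\in W$, then $v-u\in W^\perp\subseteq W$, which is impossible. So $v'\notin W'$.
\end{proof}

\subsection{The saturated family $(Sp_n(q))$}

\begin{Lemma}\label{lem:commute}
If $T,U\in Sp_n(q)$ and $T$ fixes $R^U$ pointwise, then $TU=UT$.
\end{Lemma}

\begin{proof}
We are given $R^U\subseteq V_n^T$. Taking orthogonal complements and using Lemma \ref{lem:perp}(1), we get $R^T\subseteq V_n^U$. Thus $(T-1)(U-1)=0=(U-1)(T-1)$.
\end{proof}

\begin{Proposition}\label{prop:saturated}
The chain $(Sp_n(q))$ is saturated.
\end{Proposition}

\begin{proof}
Let $U,U'\in Sp_m(q)$, and suppose that $U'=TUT^{-1}$ with $T\in Sp_n(q)$. Then $T$ maps $R^U$ onto $R^{U'}$, and both spaces lie in $V_m$. By Lemma \ref{lem:witt}, some $T_0\in Sp_m(q)$ agrees with $T$ on $R^U$. By Lemma \ref{lem:commute}, $T_0^{-1}T$ commutes with $U$. Therefore $U'=T_0UT_0^{-1}$.
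\end{proof}

\begin{Remark}[Modified symplectic types]\label{rem:labels}
This remark serves only to match our statement with that of \cite{Oz}. For odd $q$, a conjugacy class of $Sp_n(q)$ is specified by its \textit{type} \cite{Wa63}. The type lists the Jordan block sizes belonging to each irreducible polynomial, with a sign for each even size occurring at $t\pm1$. Passing to $Sp_{n+1}(q)$ adds two blocks of size one at $t-1$ and changes nothing else. The \textit{modified type} is obtained by lowering every block size at $t-1$ by one and keeping the signs. It is unchanged by the embeddings, and together with $n$ it determines the type. So modified types are names for the conjugacy classes of $Sp_\infty(q)$.

The type of $U\in Sp_n(q)$ has weight $2n$. Modification lowers the weight by the number of blocks at $t-1$, which is $\dim V_n^U$. Hence the modified type has weight $2n-\dim V_n^U=rl(U)$, in agreement with our $\|\cdot\|$.
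\end{Remark}

\subsection{Structure constants and the main theorem}

\begin{Proposition}\label{prop:factors}
Let $U\in Sp_m(q)$. If $U=U_1U_2$ with $U_1,U_2\in Sp_\infty(q)$ and $rl(U)=rl(U_1)+rl(U_2)$, then $U_1,U_2\in Sp_m(q)$.
\end{Proposition}

\begin{proof}
Choose $n\ge m$ with $U_1,U_2\in Sp_n(q)$. By Lemma \ref{lem:additive}, $R^{U_i}\subseteq R^U\subseteq V_m$ for $i=1,2$. Now apply Lemma \ref{lem:perp}(2).
\end{proof}

\begin{Theorem}[Stability Theorem]\label{thm:stability}
Let $\lambda,\mu,\eta$ be conjugacy classes of $Sp_\infty(q)$ with $\|\eta\|=\|\lambda\|+\|\mu\|$, and let $m$ be the least integer with $\eta(m)\ne\emptyset$. Then $c_{\lambda,\mu}^{\eta}(m)$ is a non-negative integer, and
\[
c_{\lambda,\mu}^{\eta}(n)=c_{\lambda,\mu}^{\eta}(m)\qquad\text{for all }n\ge m.
\]
\end{Theorem}

\begin{proof}
Fix $U\in\eta(m)$ and let $n\ge m$. By Proposition \ref{prop:saturated} and Lemma \ref{lem:count}, $c_{\lambda,\mu}^{\eta}(n)$ is the number of pairs $(U_1,U_2)\in\lambda(n)\times\mu(n)$ with $U_1U_2=U$. By Proposition \ref{prop:factors}, all these pairs lie in $\lambda(m)\times\mu(m)$. Their number is therefore $c_{\lambda,\mu}^{\eta}(m)$.
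\end{proof}

For $n<m$ we have $K_\eta(n)=0$, so the theorem covers every $n$ for which the structure constant is defined.

\begin{Remark}
The same count proves the theorem of Wan and Wang. A matrix $U\in GL_n(q)$ has the form $\mathrm{diag}(A,I_{n-m})$ exactly when the residual spaces of $U$ and of its transpose both lie in the span of the first $m$ basis vectors. Applying Lemma \ref{lem:additive} to $U=U_1U_2$ and to $U^t=U_2^tU_1^t$ gives Proposition \ref{prop:factors} for $GL_n(q)$. Saturation follows in this case from the rational canonical form.
\end{Remark}

\section{Proof of the growth of centralizers}

Nothing in this section is used in the proof of Theorem \ref{thm:stability}. We compute the index of one centralizer in another as the size of an orbit, and then specialize to the two formulas of \cite{Oz}. For $X\subseteq Sp_n(q)$, write $C_n(X)$ for the centralizer of $X$ in $Sp_n(q)$.

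\begin{Theorem}[Growth of centralizers]\label{thm:growth}
Let $X\subseteq Sp_m(q)$, and let $F\subseteq V_m$ be the space of vectors fixed by every element of $X$. Write $d=\dim(F\cap F^\perp)$ and $\dim F=d+2r$. Then for $n=m+l$ with $l\ge0$,
\[
[C_n(X):C_m(X)]=q^{2ld}\,\frac{|Sp_{r+l}(q)|}{|Sp_r(q)|}.
\]
\end{Theorem}

\begin{proof}
Put $W=\sum_{U\in X}R^U\subseteq V_m$. By Lemma \ref{lem:perp}(1), the space of vectors of $V_n$ fixed by $X$ is $W^\perp=F\oplus V_{m,n}$. Let $\Omega$ be the set of linear maps $\iota:V_{m,n}\to W^\perp$ that preserve $Q$. The group $C_n(X)$ preserves $W^\perp$, so it acts on $\Omega$ by composition. The stabilizer of the inclusion map is $C_m(X)$.

This action is transitive. Indeed, any $\iota\in\Omega$ is injective, and its image is non-degenerate and orthogonal to $W$, so it meets $W$ trivially. Thus $w+v\mapsto w+\iota(v)$ is an injective map $W\oplus V_{m,n}\to V_n$ that preserves $Q$. By Lemma \ref{lem:witt} it extends to some $T\in Sp_n(q)$. Since $T$ fixes $W$ pointwise, Lemma \ref{lem:commute} gives $T\in C_n(X)$, and $T$ carries the inclusion to $\iota$. Hence $[C_n(X):C_m(X)]=|\Omega|$.

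To count $\Omega$, write $F=D\oplus E$ with $D=F\cap F^\perp$. Then $E$ is non-degenerate of dimension $2r$, and $D$ is orthogonal to all of $W^\perp=D\oplus E\oplus V_{m,n}$. So an element of $\Omega$ consists of an arbitrary linear map $V_{m,n}\to D$ and a map $V_{m,n}\to E\oplus V_{m,n}$ that preserves $Q$. There are $q^{2ld}$ maps of the first kind. By Lemma \ref{lem:witt}, the group $Sp(E\oplus V_{m,n})\simeq Sp_{r+l}(q)$ is transitive on the maps of the second kind, and the stabilizer of the inclusion is $Sp(E)\simeq Sp_r(q)$. The formula follows.
\end{proof}

\begin{Corollary}
Suppose that $U\in Sp_m(q)$ has no Jordan block of size one with eigenvalue $1$, and let $d=\dim V_m^U$. Then for $n\ge m$,
\[
|C_n(U)|=|C_m(U)|\cdot|Sp_{n-m}(q)|\cdot q^{2(n-m)d}.
\]
If moreover $U=U_1U_2$ with $U_1,U_2\in Sp_m(q)$ and $rl(U)=rl(U_1)+rl(U_2)$, then
\[
|C_n(U_1)\cap C_n(U_2)|=|C_m(U_1)\cap C_m(U_2)|\cdot|Sp_{n-m}(q)|\cdot q^{2(n-m)d}.
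\]
\end{Corollary}

\begin{proof}
The hypothesis on the Jordan blocks says that $V_m^U\subseteq R^U$. By Lemma \ref{lem:perp}(1), $F=V_m^U$ is then contained in $F^\perp$, so Theorem \ref{thm:growth} applies to $X=\{U\}$ with $r=0$. For the second formula, Lemma \ref{lem:additive} gives $R^{U_1}+R^{U_2}=R^U$. Taking orthogonal complements gives $V_m^{U_1}\cap V_m^{U_2}=F$, so the theorem applies to $X=\{U_1,U_2\}$ with the same $d$ and $r$.
\end{proof}

\end{document}
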